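\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\sX{\mathcal{X}}
\def\R{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the uniform boundary Harnack principle]{A short proof of the uniform boundary Harnack principle for non-local operators on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J45, 31B25; Secondary 60J76}

\begin{abstract}
Cao and Chen proved a uniform boundary Harnack principle on arbitrary open sets for Hunt processes whose jump kernel satisfies comparability and tail conditions and which do not leave balls too quickly. We give a short, self-contained proof of their theorem. The box method and the chain of exit times in the original proof are replaced by three estimates, each obtained by stopping the process once. The argument also shows that one of the two comparability hypotheses can be dropped.
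\end{abstract}

\maketitle

\section{\bf Introduction}

Consider a Hunt process $X$ on a locally compact metric space $(\sX,d)$, whose open balls are written $B(x,r)$. The boundary Harnack principle (BHP) on an open set $D$ concerns non-negative functions $h_1,h_2$ that are harmonic in $D\cap B(\xi,2r)$ and equal to zero on the rest of $B(\xi,2r)$, where $\xi\in\partial D$. It asserts that
\[
h_1(x)h_2(y)\leq C\,h_1(y)h_2(x)\quad\hbox{for } x,y\in D\cap B(\xi,r).
\]
The BHP is called uniform with radius $R$ when one constant $C$ serves for all $D$, all $\xi$ and all $r<R$. Cao and Chen \cite{CC} proved a uniform BHP for a wide class of non-local operators, assuming neither symmetry nor duality. The aim of this note is to give a much shorter proof, under fewer hypotheses.

\medskip

For the fractional Laplacian, the BHP is due to Bogdan \cite{Bo} in Lipschitz domains and to Song and Wu \cite{SW} in fat open sets. Its uniform version was found by Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1}, and was carried over to a class of L\'evy processes by Kim, Song and Vondra\v cek \cite{KSV}. Bogdan, Kumagai and Kwa\'snicki \cite{BKK2} treated Feller processes in duality whose generators have cut-off functions in their domains. Ros-Oton and Serra \cite{RS} gave a short analytic proof for stable-like operators in non-divergence form on $\R^d$, with a constant that depends on the size of a ball contained in the open set.

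The proof in \cite{CC} has two parts. The first bounds the probability of leaving a ball before leaving $D$ by a mean exit time. It uses the box method of Bass and Burdzy \cite{BB}, with dyadic level sets in shrinking balls and a recursion that leads to an infinite product. The second expands a harmonic function along an infinite chain of exits from balls, whose radii decay quadratically near the boundary of $B(\xi,2r)$. We know of no other proof in this generality. The box argument has since been adapted by Cho and Song \cite{ChS} to processes with critical killing, and by Chen and Wang \cite{CW} in their proof of a non-scale-invariant BHP for diffusions with jumps in weak duality.

\medskip

We now describe the setting, which is that of \cite{CC}. Let $\partial$ be the cemetery point of $X$, put $X_\infty:=\partial$, and let $\tau_U:=\inf\{t\geq0:X_t\notin U\}$. Functions on $\sX$ are taken to be universally measurable and are extended by zero to $\partial$. We assume that $X$ has a L\'evy system of the form $(J(x,dz),t)$. This means that
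\begin{equation}\label{e:levy}
\bE_x\sum_{0<t\leq T}f(X_{t-},X_t)=\bE_x\int_0^T\!\int_\sX f(X_t,z)\,J(X_t,dz)\,dt
\end{equation}
for all stopping times $T$ and all $f\geq0$ on $\sX\times\sX$ that are zero on the diagonal. We fix a strictly increasing function $\phi$ on $[0,\infty)$ with $\phi(0)=0$ such that, for some $C_0\geq1$ and $\beta>0$,
\begin{equation}\label{e:phi}
\phi(r)/\phi(s)\leq C_0\,(r/s)^\beta\quad\hbox{for } 0<s\leq r.
\end{equation}

\begin{definition}
Let $\bar r,r_0\in(0,\infty]$. In the following conditions, $C_1,\dots,C_4$ and $\theta$ are positive constants, and $x,y$ range over $\sX$.
\begin{enumerate}[(i)]
\item Comparability of the jump kernel:
\begin{equation}\tag{\bf Jc.1}\label{Jc}
J(x,dz)\leq C_1\Big(1+\frac{d(y,z)}{d(x,z)}\Big)^\theta J(y,dz)\quad\hbox{whenever } d(x,y)<\bar r.
\end{equation}
\item Tails of the jump kernel:
\begin{equation}\tag{\bf Jt}\label{Jt}
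\frac{C_2}{\phi(r)}\leq J(x,B(x,r)^c)\leq\frac{C_3}{\phi(r)}\quad\hbox{for } 0<r<\bar r.
\end{equation}
\item Exit probabilities:
\begin{equation}\tag{\bf EP}\label{EP}
\bP_x(\tau_{B(x,r)}<t)\leq\frac{C_4\,t}{\phi(r)}\quad\hbox{for } t>0 \hbox{ and } 0<r<r_0.
\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}
A function $h:\sX\to[0,\infty)$ is {\it regular harmonic} in an open set $U$ if $h(x)=\bE_x[h(X_{\tau_U})]$ for all $x\in U$.
\end{definition}

\begin{theorem}\label{T:main}
Assume \eqref{Jc}, \eqref{Jt} and \eqref{EP}, and set $N:=\max\{\theta,\beta\}$. There is $C\geq1$, depending only on the constants in these conditions and in \eqref{e:phi}, with the following property. Let $D\subset\sX$ be open, $\xi\in\partial D$, $0<r<\min\{\bar r/2,r_0\}$ and $0<\kappa<2$. If $h_1,h_2\geq0$ are regular harmonic in $D\cap B(\xi,2r)$ and vanish on $B(\xi,2r)\setminus D$, then
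\[
h_1(x)h_2(y)\leq\frac{C}{(2-\kappa)^{4N}}\,h_1(y)h_2(x)\quad\hbox{for all } x,y\in D\cap B(\xi,\kappa r).
\]
\end{theorem}

This contains the main theorem of \cite{CC}, with the same ranges of $r$ and $\kappa$. There it is assumed in addition that, for some $C_5\in(0,1)$ and $C_6>1$,
\begin{equation}\tag{\bf Jc.2}\label{Jc2}
J(x,B(y,s))\leq C_5\,J(x,B(x,r)^c)\quad\hbox{if } r,s\in(0,\bar r) \hbox{ and } d(x,y)>s+C_6r.
\end{equation}
Example \ref{E:half} shows that \eqref{Jc2} does not follow from the other hypotheses.

\medskip

The proof compares a harmonic function $h$ with the mean exit time $g(x):=\bE_x[\tau_{D\cap B(x,\rho)}]$, where $\rho$ is a fixed fraction of $r$. It consists of three estimates.
\begin{enumerate}[(a)]
\item The probability of leaving $B(x,\rho)$ before $D$ is at most $Cg(x)/\phi(\rho)$ (Proposition \ref{P:escape}). We keep the starting point fixed, compare the radii $u$ and $3u$, and take a supremum over $u$. This replaces the box method.
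\item The value of $h/g$ at one point bounds the tails of $h$ at all nearby points (Lemma \ref{L:tail}). We stop the process when it reaches a set on which $h$ is large.
\item The tails of $h$ bound $h/g$ (Lemma \ref{L:max}). We take a weighted supremum of $h$. This replaces the chain of exits.
\end{enumerate}
In \cite{CC}, condition \eqref{Jc2} limits the probability that the chain jumps back to the middle of $B(\xi,2r)$. Here such jumps need no separate treatment, because (b) controls the contribution of long jumps wherever they land.

Several of the ideas have earlier sources. Estimate (a) is \cite[Proposition 3.1]{CC}. The combination of \eqref{EP} with Markov's inequality at a well-chosen time comes from \cite[Lemma 3.2]{CC}, where it gives the square root of the required bound; what we add is the comparison of two radii. We also reduce to bounded $h$ as in \cite{CC}. The scheme of comparing $h$ with a mean exit time, through an escape estimate and a local supremum estimate, is that of \cite{BKK1,BKK2}. Estimates (b) and (c) play the roles of the two half Harnack inequalities in \cite{RS}, with $g$ in place of a bump function supported in an interior ball; see also the tail estimate of \cite{DKP}. Stopping on level sets is familiar from the work of Bass and Levin \cite{BL}. The weighted supremum goes back to Krylov and Safonov, and was used for non-local equations by Caffarelli and Silvestre \cite{CaS}.

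\smallskip

Section \ref{S:2} contains estimate (a). Estimates (b) and (c) and Theorem \ref{T:main} are proved in Section \ref{S:3}, and the example is in Section \ref{S:4}. No result of the papers cited above is used in the proofs.

\smallskip

Notations. We write $A^c:=\sX\setminus A$ and $B_D(x,s):=D\cap B(x,s)$. The relation $a\lesssim b$ means $a\leq cb$ for a constant $c$ that depends only on $C_0,\dots,C_4$, $\beta$ and $\theta$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The constants $c$, $q_0$ and $\eps$ below depend on the same quantities only.

\section{\bf Implications of conditions (Jt) and (EP)}\label{S:2}

In this section and the next, the hypotheses of Theorem \ref{T:main} are in force, $D$ is an open set, and $R_0:=\min\{\bar r/3,r_0\}$. For $x\in D$ and $s>0$, put
\[
g_s(x):=\bE_x[\tau_{B_D(x,s)}].
\]
This is non-decreasing in $s$, and it is positive because paths are right continuous.

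We use two standard facts. First, by the strong Markov property, a function that is regular harmonic in $U$ is regular harmonic in each open subset of $U$. Second, if $V$ is open, $x\in V$, and $f\geq0$ vanishes on $V$, then
\begin{equation}\label{e:exit}
\bE_x[f(X_{\tau_V})]\geq\bE_x\int_0^{\tau_V}\!\!\int_\sX f(z)\,J(X_t,dz)\,dt,
\quad\hbox{with equality if } f=0 \hbox{ on } \overline V.
\end{equation}
Indeed, by \eqref{e:levy} the right side equals $\bE_x[f(X_{\tau_V});X_{\tau_V-}\neq X_{\tau_V}]$.

Let $x\in D$ and $0<s<R_0$. For $w\in B(x,s)$ we have $B(w,3s)^c\subset B(x,2s)^c\subset B(w,s)^c$, so $J(w,B(x,2s)^c)\asymp1/\phi(s)$ by \eqref{Jt} and \eqref{e:phi}. Hence \eqref{e:exit} gives
\begin{equation}\label{e:jump}
\bP_v\big(X_{\tau_{B_D(x,s)}}\in B(x,2s)^c\big)\asymp\frac{\bE_v[\tau_{B_D(x,s)}]}{\phi(s)}\quad\hbox{for } v\in B_D(x,s).
\end{equation}
As the left side is at most one,
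\begin{equation}\label{e:mean}
\sup_{v\in\sX}\bE_v[\tau_{B_D(x,s)}]\lesssim\phi(s).
\end{equation}

\begin{proposition}\label{P:escape}
For $x\in D$ and $0<s<R_0$,
\[
\bP_x\big(X_{\tau_{B_D(x,s)}}\in D\big)\lesssim g_s(x)/\phi(s).
\]
\end{proposition}

\begin{proof}
Write $\sigma_u:=\tau_{B_D(x,u)}$ and $p(u):=\bP_x(X_{\sigma_u}\in D)$. Let $0<u\leq s/3$ and $t>0$. On the event $\{X_{\sigma_{3u}}\in D\}$, the process leaves $B(x,3u)$ at time $\sigma_{3u}<\tau_D$. So at least one of the following occurs:
\begin{itemize}
\item $\sigma_{3u}\geq t$;
\item $X_{\sigma_u}\in B(x,2u)^c$;
\item $X_{\sigma_u}\in B_D(x,2u)$, and the process then leaves $B(X_{\sigma_u},u)$ in time less than $t$.
\end{itemize}
We bound the first event by Markov's inequality, the second by \eqref{e:jump}, and the third by the strong Markov property at $\sigma_u$ and \eqref{EP}. This gives
\[
p(3u)\leq\frac{g_s(x)}{t}+\frac{c\,g_s(x)}{\phi(u)}+\frac{c\,t}{\phi(u)}\,p(u).
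\]
Enlarge $c$ so that also $\phi(3u)\leq c\,\phi(u)$, and take $t=\phi(u)/(2c^2)$. Then
\[
\phi(3u)p(3u)\leq(2c^3+c^2)\,g_s(x)+\tfrac12\,\phi(u)p(u).
\]
Thus $M:=\sup_{0<u\leq s}\phi(u)p(u)$ satisfies $M\leq(2c^3+c^2)g_s(x)+M/2$. Since $M\leq\phi(s)<\infty$, we conclude that $\phi(s)p(s)\leq M\lesssim g_s(x)$.
\end{proof}

Let $q_s(x):=\bP_x\big(X_{\tau_{B_D(x,s)}}\in B_D(x,2s)\big)$. This event is disjoint from the one in \eqref{e:jump}, so Proposition \ref{P:escape} and \eqref{e:jump} give $q_s(x)\lesssim g_s(x)/\phi(s)\lesssim1-q_s(x)$. Consequently there is a constant $q_0<1$ such that
\begin{equation}\label{e:q}
q_s(x)\leq q_0\quad\hbox{and}\quad q_s(x)\lesssim g_s(x)/\phi(s)\qquad\hbox{for } x\in D,\ 0<s<R_0.
\end{equation}

\section{\bf Uniform boundary Harnack principle}\label{S:3}

\subsection{\bf A tail estimate}

The idea of the next lemma is as follows. The process is unlikely to hit a set $F$ on which $h$ is large, so stopping it on $F$ removes at most half of its mean exit time. During the remaining time it can jump into $F$, and these jumps contribute at most $h(x)$.

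\begin{lemma}\label{L:tail}
Let $x\in D$ and $0<s\leq\rho<R_0$, and let $h\geq0$ be regular harmonic in $B_D(x,\rho)$. If $w\in\sX$ and $d(x,w)+\rho\leq L<\bar r$, then
\[
\int_{B(w,s)^c}h(z)\,J(w,dz)\lesssim\Big(\frac Ls\Big)^N\frac{h(x)}{g_\rho(x)}.
\]
\end{lemma}

\begin{proof}
Put $V:=B_D(x,\rho)$, $g:=g_\rho(x)$ and $m:=\sup_v\bE_v[\tau_V]$. By \eqref{e:mean}, $0<g\leq m\lesssim\phi(\rho)$. Fix $\lambda>h(x)/g$ and let
\[
A:=\{z\in B(w,s)^c:\ h(z)\geq2\lambda m\}.
\]
Note that $x\notin A$. By \eqref{Jt} and \eqref{e:phi},
\begin{equation}\label{e:low}
\int_{B(w,s)^c\setminus A}h(z)\,J(w,dz)\lesssim\lambda\,\frac{\phi(\rho)}{\phi(s)}\lesssim\Big(\frac Ls\Big)^\beta\lambda.
\end{equation}

Let $F\subset A$ be closed in $\sX$, and let $T:=\tau_{V\setminus F}$. Since $h$ is regular harmonic in $V\setminus F$,
\begin{equation}\label{e:stop}
\bE_x[(h\1_F)(X_T)]\leq h(x)<\lambda g.
\end{equation}
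We use this inequality twice. First, as $h\geq2\lambda m$ on $F$, it gives $\bP_x(X_T\in F)\leq g/(2m)$. Now $T=\tau_V$ unless $X_T\in F$, so by the strong Markov property
\[
g\leq\bE_x[T]+m\,\bP_x(X_T\in F)\leq\bE_x[T]+g/2.
\]
Thus $\bE_x[T]\geq g/2$. Second, \eqref{e:stop} and \eqref{e:exit} give
\[
\bE_x\int_0^T\!\int_Fh(z)\,J(X_t,dz)\,dt<\lambda g\leq2\lambda\,\bE_x[T].
\]
Hence there is a point $v\in V\setminus F$ with $\int_Fh(z)J(v,dz)<2\lambda$. We have $d(v,w)<L<\bar r$, and $d(v,z)/d(w,z)\leq1+L/s$ for $z\in F$. Therefore \eqref{Jc} yields
\begin{equation}\label{e:high}
\int_Fh(z)\,J(w,dz)\leq C_1\Big(2+\frac Ls\Big)^\theta\int_Fh(z)\,J(v,dz)\lesssim\Big(\frac Ls\Big)^\theta\lambda.
\end{equation}

The restriction of $J(w,\cdot)$ to $B(w,s)^c$ is a finite measure on a metric space, so it is inner regular with respect to closed sets. Hence \eqref{e:high} also holds with $A$ in place of $F$ on its left side. Add \eqref{e:low} and let $\lambda\downarrow h(x)/g$.
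\end{proof}

\subsection{\bf Boundary Harnack principle}

We next prove an estimate in the opposite direction.

\begin{lemma}\label{L:max}
Let $y\in D$ and $0<\rho<R_0$. Let $h\geq0$ be regular harmonic in $B_D(y,\rho)$ and vanish on $B(y,\rho)\setminus D$. Suppose that, for some $\Lambda\in[0,\infty)$,
\begin{equation}\label{e:tail}
\int_{B(w,s)^c}h(z)\,J(w,dz)\leq\Lambda\Big(\frac\rho s\Big)^N\quad\hbox{for all } w\in B(y,\rho) \hbox{ and } 0<s\leq\rho.
\end{equation}
Then $h(y)\lesssim\Lambda\,g_\rho(y)$.
\end{lemma}

\begin{proof}
The functions $v\mapsto\bE_v[(h\wedge n)(X_{\tau_{B_D(y,\rho)}})]$ increase to $h$ on $\sX$ as $n\to\infty$, and they satisfy the hypotheses with the same $\Lambda$. So we may assume that $h$ is bounded. Put
\[
\delta(v):=1-\frac{d(v,y)}{\rho},\qquad M:=\sup_{v\in B_D(y,\rho)}\delta(v)^Nh(v)<\infty.
\]
With $q_0$ from \eqref{e:q}, fix $\eps\in(0,1/2)$ such that $(1-2\eps)^{-N}q_0<1$.

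Let $v\in B_D(y,\rho)$, $s:=\eps\rho\,\delta(v)$ and $\sigma:=\tau_{B_D(v,s)}$. On $B(v,2s)$ we have $\delta\geq(1-2\eps)\delta(v)>0$, and in particular $B(v,2s)\subset B(y,\rho)$. As $h=0$ on $B(v,2s)\setminus D$,
\[
h(v)=\bE_v[h(X_\sigma);X_\sigma\in B_D(v,2s)]+\bE_v[h(X_\sigma);X_\sigma\in B(v,2s)^c].
\]
The first term is at most $(1-2\eps)^{-N}\delta(v)^{-N}Mq_s(v)$. The second is at most $\Lambda(\rho/s)^Ng_s(v)$ by \eqref{e:tail} and the equality case of \eqref{e:exit}, because $B(v,2s)^c\subset B(X_t,s)^c$ for $t<\sigma$. Thus
\begin{equation}\label{e:step}
\delta(v)^Nh(v)\leq(1-2\eps)^{-N}q_s(v)\,M+\eps^{-N}\Lambda\,g_s(v).
\end{equation}
Here $q_s(v)\leq q_0$ by \eqref{e:q}, and $g_s(v)\lesssim\phi(\rho)$ by \eqref{e:mean}. Taking the supremum over $v$ and absorbing the first term on the right, we get $M\lesssim\Lambda\,\phi(\rho)$.

Now apply \eqref{e:step} with $v=y$, so that $\delta(v)=1$ and $s=\eps\rho$. The second bound in \eqref{e:q} and \eqref{e:phi} give
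\[
h(y)\lesssim\frac{g_{\eps\rho}(y)}{\phi(\eps\rho)}\,\Lambda\,\phi(\rho)+\Lambda\,g_{\eps\rho}(y)\lesssim\Lambda\,g_\rho(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\rho:=(2-\kappa)r/3$. Then $\rho<R_0$, and $B(x,\rho)\subset B(\xi,2r)$ for every $x\in B(\xi,\kappa r)$. Let $h$ be either $h_1$ or $h_2$, and let $x,y\in B_D(\xi,\kappa r)$.

Suppose first that $d(x,y)<\kappa r$. Each $w\in B(y,\rho)$ then satisfies $d(x,w)+\rho<\kappa r+2\rho<2r<\bar r$. By Lemma \ref{L:tail} with $L=2r$, condition \eqref{e:tail} holds with $\Lambda=c\,(2r/\rho)^Nh(x)/g_\rho(x)$. So Lemma \ref{L:max} gives
\begin{equation}\label{e:near}
\frac{h(y)}{g_\rho(y)}\lesssim(2-\kappa)^{-N}\frac{h(x)}{g_\rho(x)}.
\end{equation}

In general, since $\xi\in\partial D$, we can pick $x'\in B_D(\xi,\kappa r)$ so close to $\xi$ that $d(x,x')<\kappa r$ and $d(x',y)<\kappa r$. Two applications of \eqref{e:near} show that
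\begin{equation}\label{e:ratio}
\frac{h(y)}{g_\rho(y)}\lesssim(2-\kappa)^{-2N}\frac{h(x)}{g_\rho(x)}\quad\hbox{for all } x,y\in B_D(\xi,\kappa r).
\end{equation}
Apply \eqref{e:ratio} to $h_2$, and to $h_1$ with $x$ and $y$ exchanged. When the two inequalities are multiplied, the factor $g_\rho(x)g_\rho(y)\in(0,\infty)$ cancels, and the theorem follows.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Proposition \ref{P:escape} uses only \eqref{e:phi}, \eqref{EP} and the upper bound in \eqref{Jt}. Taking $s=r/3$ and noting that $B(x,r/3)\subset B(\xi,r)$ for $x\in B(\xi,r/2)$, one recovers \cite[Proposition 3.1]{CC} under its original hypotheses.
\item By \eqref{e:ratio}, $h$ is comparable on $B_D(\xi,\kappa r)$ to a constant multiple of $g_\rho$. In \cite[Remark 3.4]{CC}, such a constant is expressed as an integral of $h$ against $J(\xi,\cdot)$. The BHP does not require this expression, and we do not derive it.
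\end{enumerate}
\end{remark}

\section{\bf An example}\label{S:4}

\begin{example}\label{E:half}
(A process on the half-line for which \eqref{Jc2} fails.)

Let $Y$ be the symmetric pure jump L\'evy process on $\R$ with L\'evy measure $j(|z|)\,dz$, where $j(u):=\min\{u^{-1},u^{-2}\}$. By symmetry, $X:=|Y|$ is a Feller process on $\sX=[0,\infty)$. Its jump kernel is
\[
J(x,dz)=\big(j(|x-z|)+j(x+z)\big)\,dz,
\]
and this density lies between $j(|x-z|)$ and $2j(|x-z|)$. Define $\phi$ by $1/\phi(r):=\int_r^\infty j(u)\,du$. This integral is $1+\log(1/r)$ for $r\leq1$ and $1/r$ for $r\geq1$. Since $j(2u)\geq j(u)/4$, we have $\phi(2r)\leq2\phi(r)$, so \eqref{e:phi} holds.

Condition \eqref{Jt} holds with $\bar r=\infty$ by the choice of $\phi$. So does \eqref{Jc}, because $j(a)\leq(1+b/a)^2j(b)$ for all $a,b>0$. To check \eqref{EP}, remove the jumps of $Y$ of size at least $r$ and apply Doob's inequality to the remaining martingale. This gives, for all $r,t>0$,
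\[
\bP_x(\tau_{B(x,r)}<t)\leq\frac{2t}{\phi(r)}+\frac{2t}{r^2}\int_0^ru^2j(u)\,du\leq\frac{4t}{\phi(r)}.
\]
By Theorem \ref{T:main}, $X$ satisfies the uniform BHP with radius $R=\infty$.

On the other hand, let $\bar r>0$ and $C_6>1$ be arbitrary. Fix $s\in(0,\bar r)$, and take $x=0$ and $y=s+2C_6r$. As $r\downarrow0$, both
\[
J(0,B(y,s))=2\int_{2C_6r}^{2s+2C_6r}j(u)\,du\quad\hbox{and}\quad J(0,B(0,r)^c)=\frac2{\phi(r)}
\]
are asymptotic to $2\log(1/r)$. Hence \eqref{Jc2} cannot hold with any $C_5<1$.
\end{example}

\end{document}
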